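\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\rightharpoonup}
\newcommand{\btr}{\blacktriangleright}
\newcommand{\btl}{\blacktriangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\overline{\Delta}}
\newcommand{\td}{\widetilde{\Delta}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\st}[1]{\par\medskip{\bf #1}\hspace{0.5cm}}
\newcommand{\topic}[1]{\par\bigskip{\it #1}\par\nopagebreak}
\newcommand{\pf}{\par{\bf Proof.}\hspace{0.3cm}}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf The Drinfel'd double for affine actions\\[4pt]
of multiplier Hopf algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $A$ and $C$ be regular multiplier Hopf algebras and let $A$ act
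on the algebra $C$. The action determines a twist map, and hence a candidate
$A^{cop}\bowtie C$ for a Drinfel'd double. We prove that this is a multiplier
Hopf algebra if and only if the action is {\it affine}. No pairing, grading or
group is required. In the $^*$-case, positive integrals on the factors give a
positive integral on the double, without a correcting scalar.

\noindent We apply this to a pair $\langle A,B\rangle$ in which $B$ is
$G$-cograded. Delvaux and Van Daele constructed a double $D^\pi$ for every
admissible action $\pi$ of $G$ on $B$. We start from any family $(\pi_p)$ of
algebra automorphisms with $\pi_e=\iota$ and find the exact condition for
$D^\pi$ to exist: $\pi$ must be an action that preserves the counit and the
{\it deformed} comultiplication. For $B=K(G)$, admissible actions correspond to
bi-skew braces, whereas the double exists for all skew braces. We obtain doubles
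that are not isomorphic to the double of any admissible action.
\end{abstract}

{\it Mathematics Subject Classification}: 16T05, 16S40, 16T25.

\section*{Introduction}

Let $G$ be a group and let $K(G)$ be the multiplier Hopf algebra of finitely
supported complex functions on $G$. The group algebra $\CC G$ acts on $K(G)$ by
translations, and the commutation rules of the Drinfel'd double of $G$ can be
written in terms of this action. A translation is not an automorphism of $G$,
but it is an affine map: it preserves the operation $(p,q,r)\mapsto pq^{-1}r$.
We will see that a quantum version of this property is exactly what the double
construction needs.

Consider a pair $\langle A,B\rangle$ of regular multiplier Hopf algebras, where
$B=\bigoplus_{p\in G}B_p$ is $G$-cograded. In [De-VD2], an action $\pi$ of $G$
on the algebra $B$ is called {\it admissible} if, for some action $\rho$ of $G$
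on itself,
$$\mbox{(1) }\ \Delta\pi_p=(\pi_p\ot\pi_p)\Delta,\qquad
\mbox{(2) }\ \pi_p(B_q)=B_{\rho_p(q)},\qquad
\mbox{(3) }\ \pi_{\rho_p(q)}=\pi_{pqp^{-1}}.$$
Such an action gives a deformation $\tB=(B,\td)$ of $B$. The main result of that
paper, [De-VD2, Theorem 3.8], is the construction of a multiplier Hopf algebra
$D^\pi=A^{cop}\bowtie\tB$. It contains the double of [Dr-VD] and the double of
Zunino [Z].

The goal of the present paper is to replace admissibility by a necessary and
sufficient condition, and to do so in a wider setting. We start from an
arbitrary action of $A$ on the algebra underlying a second regular multiplier
Hopf algebra $C$. The twist map of [De-VD2] still has a meaning there, and we
determine when it yields a multiplier Hopf algebra (Theorem 3.4). In the
cograded case, the answer is that $\pi$ must be an action with
$$\eps\pi_p=\eps,\qquad \td\pi_p=(\pi_p\ot\pi_p)\td$$
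(Theorem 4.4). None of the conditions (1), (2), (3) is assumed.

Let us compare this with {\it earlier work}. Quasitriangular structures and
modules for $D^\pi$ are studied in [De-VD-W] and [D3], within the admissible
case. Other graded doubles are due to Virelizier [V] and to Panaite and Staic
[P-S]. Yang, Zhou and Zhu [Y-Z-Z] extended the latter to pairs of multiplier
Hopf algebras. All these constructions twist by automorphisms that preserve the
original comultiplication, and ours need not do so. The twisted smash products
of Wang and Li [W-L] require two commuting actions, while we use only one.

The closest result for ordinary Hopf algebras is due to Bichon and Garc\'\i a
Iglesias [B-G, Section 3]. They deform a double cross product by a generalized
skew pairing, extending [Do-T]. When $A$ and $C$ both have a unit, the existence
part of Theorem 3.4 can also be derived by applying their deformation to a smash
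product. The new points here are the converse, the non-unital case (which is
unavoidable when $G$ is infinite), the positivity of the integral, and the exact
criterion for cograded algebras.

Several ideas are borrowed. The factorization of the twist map into two
bijections comes from [Dr-VD] and [De-VD2]. Our condition (A1) is modelled on
the axiom for skew braces [G-V] and Hopf (co)braces [A-G-V], and our linear part
is the analogue of their $\lambda$-map. Condition (A2) is familiar from smash
products [Mo], [Ma], [D1]. Formula (4.1) is of the type found in the crossed
actions of Natale [N], for which Oikawa [O] has constructed a categorical
center.

The {\it content} of the paper is as follows. {\it Section 1} collects the
results that we quote. In {\it Section 2} we introduce affine actions. In
{\it Section 3} we prove the main theorem and treat the integrals. In
{\it Section 4} we turn to group-cograded multiplier Hopf algebras. There we
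also show that the new class of doubles is strictly larger than the old one,
even up to isomorphism (Proposition 4.7).

Our {\it basic references} are [VD1] and [VD2] for multiplier Hopf algebras and
integrals, [Dr-VD-Z] for actions, [Dr-VD] for pairings and [A-D-VD] for cograded
multiplier Hopf algebras.

\section{Preliminaries on multiplier Hopf algebras and actions}

\topic{Modules and the Sweedler notation}

All algebras are over $\CC$ and have a non-degenerate product. We write $M(A)$
for the multiplier algebra, $m_A$ for the multiplication and $\iota$ for an
identity map. A {\it regular multiplier Hopf algebra} is an algebra $A$ with a
non-degenerate coassociative homomorphism $\Delta:A\to M(A\ot A)$ such that the
four {\it canonical maps}, which send $a\ot a'$ to
$$\Delta(a)(1\ot a'),\qquad (1\ot a')\Delta(a),\qquad
(a\ot 1)\Delta(a'),\qquad \Delta(a')(a\ot 1),$$
are bijections of $A\ot A$. It has a counit $\eps$, a bijective antipode $S$,
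and left and right local units [Dr-VD-Z, Proposition 2.2].

A left $A$-module $V$ is {\it unital} if $AV=V$. Any finite subset of $V$ is
then fixed by a single element of $A$, and the action extends to $M(A)$. Tensor
products of unital modules are unital. We write $a_1\ot a_2$ for $\Delta(a)$,
without a summation sign. A leg is {\it covered} if it is multiplied by an
element of $A$ or acts on an element of a unital module. An expression in which
all legs but at most one are covered is a finite sum.

\st{1.1 Lemma} For a unital left $A$-module $V$, the maps
$a\ot v\mapsto a_1\ot a_2v$ and $a\ot v\mapsto a_2\ot a_1v$ are bijections of
$A\ot V$. For a unital right module, the map $v\ot a\mapsto va_2\ot a_1$ is a
bijection of $V\ot A$.

This is standard. The inverses are given by $a_1\ot S(a_2)v$, by
$a_2\ot S^{-1}(a_1)v$ and by $vS^{-1}(a_2)\ot a_1$. Consequently, an identity
that is linear in $a\ot v$ need only be checked on the tensors $a_1\ot a_2v$, or
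on the tensors $a_2\ot a_1v$.

\st{1.2 Definition [Dr-VD-Z]} An {\it action} of $A$ on an algebra $C$ is a
unital left module structure $a\ot c\mapsto a\act c$ such that
$a\act(cd)=(a_1\act c)(a_2\act d)$. If $A$ is a multiplier Hopf $^*$-algebra and
$C$ is a $^*$-algebra, it is a {\it $^*$-action} if also
$(a\act c)^*=S(a)^*\act c^*$.

\topic{Integrals}

A left integral is a non-zero functional $\varphi$ with
$(\iota\ot\varphi)\Delta(a)=\varphi(a)1$. Right integrals are defined by
symmetry. A functional is positive if it is non-negative on all elements $a^*a$.

\st{1.3 Theorem} Let $A$ be regular, with a left integral $\varphi$.
\begin{itemize}
\item[(1)] [VD2] Left and right integrals are faithful and unique up to a
scalar. There is an invertible $\delta_A\in M(A)$ with
$\Delta(\delta_A)=\delta_A\ot\delta_A$ such that the right integral
$\psi=\varphi\circ S$ satisfies $\psi(a)=\varphi(a\delta_A)$ and
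$(\iota\ot\psi)\Delta(a)=\psi(a)\delta_A^{-1}$. Moreover
$\psi(x_1y)x_2=\psi(xy_1)S(y_2)$ for $x,y\in A$.
\item[(2)] [DC-VD, Section 3] If $A$ is a multiplier Hopf $^*$-algebra and
$\varphi$ is positive, then $\varphi\circ S$ is positive, and $A$ is spanned by
eigenvectors of $a\mapsto a\delta_A$ with strictly positive eigenvalues.
\end{itemize}

\topic{Twisted tensor products}

Let $A$ and $C$ be regular multiplier Hopf algebras and let
$R:C\ot A\to A\ot C$ be a linear bijection. Let $D=A^{cop}\bowtie C$ be the
space $A\ot C$ with the product $(m_A\ot m_C)(\iota\ot R\ot\iota)$. In
leg-numbering notation, consider the conditions
\begin{align}
R(m_C\ot\iota)&=(\iota\ot m_C)R_{12}R_{23},\tag{T1}\\
R(\iota\ot m_A)&=(m_A\ot\iota)R_{23}R_{12}.\tag{T2}
\end{align}
The following result is also recalled in [De-VD2, 1.10--1.13].

\st{1.4 Theorem [D2]} Assume (T1) and (T2).
\begin{itemize}
\item[(1)] The product of $D$ is associative and non-degenerate. The algebras
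$A$ and $C$ embed non-degenerately in $M(D)$, with $ac=a\ot c$ and
$ca=R(c\ot a)$. So we can define
$\od(ac)=\Delta^{cop}(a)\Delta(c)\in M(D\ot D)$.
\item[(2)] Suppose that also
\begin{equation}\od(R(c\ot a))=\Delta(c)\Delta^{cop}(a)\tag{T3}\end{equation}
for all $a,c$. Then $(D,\od)$ is a regular multiplier Hopf algebra, with counit
$\eps\ot\eps$ and antipode $ac\mapsto S(c)S^{-1}(a)$.
\item[(3)] Suppose further that $A$ and $C$ are multiplier Hopf $^*$-algebras
and that the map $J(ac)=c^*a^*$ satisfies $J^2=\iota$. Then $J$ makes $D$ a
multiplier Hopf $^*$-algebra.
\end{itemize}

\section{Affine actions on a multiplier Hopf algebra}

In this section and the next, $A$ and $C$ are regular multiplier Hopf algebras
and $\act$ is an action of $A$ on the algebra $C$. At first, no relation with
the comultiplication of $C$ is imposed.

\topic{The linear part of an action}

For $a\in A$ and $c\in C$ we put
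$$\langle a,c\rangle=\eps(a\act c),\qquad
c\btr a=a_1\langle a_2,c\rangle,\qquad a\btl c=\langle a_1,c\rangle a_2.$$
The last two elements lie in $A$, since one leg of $a$ acts on $c$. The form may
be degenerate, and in general it is not a pairing of multiplier Hopf algebras.

\st{2.1 Lemma} These formulas make $A$ a unital left and a unital right
$C$-module. We have $\Delta(c\btr a)=a_1\ot(c\btr a_2)$,
$\Delta(a\btl c)=(a_1\btl c)\ot a_2$ and
\begin{equation}\label{prod}
c\btr(aa')=\big((a'_2\act c)\btr a\big)\,a'_1 .
\end{equation}
\pf As $\eps$ is multiplicative,
$\langle a,cd\rangle=\langle a_1,c\rangle\langle a_2,d\rangle$. This gives the
module properties. The modules are unital, as we see by applying $\iota\ot\eps$
to the first two bijections of Lemma 1.1 with $V=C$. The formulas for $\Delta$
are coassociativity. Finally, \eqref{prod} follows from
$\langle aa',c\rangle=\langle a,a'\act c\rangle$.\epf

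So a leg of $c$ is covered when it acts on an element of $A$. Some formulas
below contain legs of both $a$ and $c$. They are read by first writing a covered
tensor such as $c_1\ot dc_2$ or $c_1d\ot c_2\ot c_3d'$ as a finite sum. In each
term, all legs of $a$ but at most one are then covered.

\st{2.2 Definition} The {\it linear part} of the action is the bilinear map
$$a\cdot c=(a\btl S^{-1}(c_2))\act c_1 .$$
By Lemma 1.1, it is the unique bilinear map $A\times C\to C$ that satisfies
\begin{equation}\label{lin}
a\act c=(a\btl c_2)\cdot c_1 .
\end{equation}
We call the action {\it affine} if, for all $a,a'\in A$ and $c,d\in C$,
\begin{align}
(1\ot (a_1\act d))\,\Delta(a_2\act c)&=(a_2\cdot c_1)\ot (a_1\act(dc_2)),
\tag{A1}\\
a_1a'\ot (a_2\cdot c)&=a_2a'\ot (a_1\cdot c).\tag{A2}
\end{align}

If $C$ has a unit, taking $d=1$ in (A1) gives
$\Delta(a\act c)=(a_2\cdot c_1)\ot(a_1\act c_2)$. The elements $d$ and $a'$ are
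there to cover the legs, since we do not know in advance that the linear part is
an action.

\st{2.3 Proposition} Let the action be affine. Then the linear part is an action
of $A$ on $C$, and $a_1\ot(a_2\cdot c)=a_2\ot(a_1\cdot c)$. Moreover
\begin{equation}\label{right}
\Delta(a_2\act c)\,((a_1\cdot d)\ot 1)=(a_1\cdot(c_1d))\ot(a_2\act c_2).
\end{equation}
\pf By (A1), the bijection $d\ot c\mapsto dc_2\ot c_1$ of $C\ot C$ transforms
the tensor square of the module $(C,\act)$ into the family of maps
$$\mu_a(d\ot c)=(a_1\act d)\ot(a_2\cdot c).$$
Hence $\mu$ is a unital module structure. In particular $A\cdot C=C$. The
equality $\mu_{aa'}=\mu_a\mu_{a'}$ reads
$$(a_1a'_1\act d)\ot((a_2a'_2)\cdot c)=(a_1a'_1\act d)\ot(a_2\cdot(a'_2\cdot c)).$$
Using Lemma 1.1 twice, we get $(aa')\cdot c=a\cdot(a'\cdot c)$. So $(C,\cdot)$
is a unital module, and $a'$ can be omitted in (A2). From now on, a leg that
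acts through the linear part is covered, and it may be moved past any other leg.

For $x\in A$ and $c,y\in C$, Lemma 2.1 gives
$$(x\btl S^{-1}(c_2))\act(c_1y)=(x_1\cdot c)(x_2\act y)=(x_2\cdot c)(x_1\act y).$$
Substitute $x\ot y=(a\btl S^{-1}(d_2))\ot d_1$. The result is
$a\cdot(cd)=(a_2\cdot c)(a_1\cdot d)$, which equals $(a_1\cdot c)(a_2\cdot d)$.
So the linear part is an action.

Let $E(a)$ and $E'(a)$ be the left and the right side of \eqref{right}. For
$d'\in C$, conditions (A2) and (A1) give
\begin{align*}
(1\ot(a_1\act d'))E(a_2)
&=(1\ot(a_1\act d'))\,\Delta(a_2\act c)\,((a_3\cdot d)\ot1)\\
&=(a_2\cdot(c_1d))\ot(a_1\act(d'c_2))
=(1\ot(a_1\act d'))E'(a_2).
\end{align*}
By Lemma 1.1 and the non-degeneracy of the product, $E=E'$.\epf

\st{2.4 Examples}
\begin{itemize}
\item[(1)] Let $\langle A,B\rangle$ be a pair of multiplier Hopf algebras. Take
$C=B$ and $a\act b=b_1\langle a,b_2\rangle$. Then $a\cdot b=\eps(a)b$, and the
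action is affine by coassociativity. This is the case of translations.
\item[(2)] If $\eps(a\act c)=\eps(a)\eps(c)$, the action equals its linear part.
It is affine precisely when it satisfies (A2) and respects the comultiplication
of $C$. These are the usual conditions for a smash product to carry the tensor
product comultiplication.
\item[(3)] Let $H$ and $N$ be groups and let $n\mapsto n^h$ be a right action of
$H$ on the set $N$. Then $\CC H$ acts on $K(N)$ by $(h\act f)(n)=f(n^h)$, and
$(h\cdot f)(n)=f(n^h(e^h)^{-1})$. Condition (A2) is automatic, and (A1) says
that $(nn')^h=n^h(e^h)^{-1}(n')^h$. This explains the terminology.
\item[(4)] Let $C$ be the enveloping algebra of the Heisenberg Lie algebra, with
$[x,y]=z$. Give $x,y,z$ the degrees $1,0,1$. Let $B$ be the Hopf algebra
generated by an invertible central group-like $g$, a primitive $Y$ and an
element $X$, with $[X,Y]=g-1$ and $\Delta(X)=X\ot g+1\ot X$. Let
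$\kappa:C\to B$ be the algebra map that sends $x,y,z$ to $X,Y,g-1$. Then
$c\mapsto c_1\ot g^{\deg c_1}\kappa(c_2)$ is an algebra map, and it is a
coaction, as one checks on the generators. So the finite dual $A=B^\circ$ acts
on $C$. By \eqref{lin}, $a\cdot c=a(g^{\deg c})c$ for homogeneous $c$. Both (A1)
and (A2) hold because $g$ is central and $\Delta$ preserves the degree. Here $C$
is a domain, so it has no non-trivial cograding.
\end{itemize}

\section{The Drinfel'd double of an affine action}

\topic{The twist map}

\st{3.1 Definition} Define $P:A\ot C\to C\ot A$ and $Q:A\ot C\to A\ot C$ by
$$P(a\ot c)=(a_1\act c)\ot a_2,\qquad Q(a\ot c)=(c_1\btr a)\ot c_2 .$$
Both are bijective by Lemmas 1.1 and 2.1. The {\it twist map} of the action is
$R=QP^{-1}$.

In other words, we ask for the commutation rule
\begin{equation}\label{comm}
(a_1\act c)\,a_2=(c_1\btr a)\,c_2 .
\end{equation}
We first examine the product and then the comultiplication.

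\st{3.2 Lemma} Condition (T1) holds for every action. If the product defined by
$R$ is associative, or if the action is affine, then (T2) holds as well.

\pf The tensors $X=(a_1\act c)\ot(a_2\act d)\ot a_3$ span $C\ot C\ot A$. We have
$R(m_C\ot\iota)X=Q(a\ot cd)$. On the other hand,
$$R_{23}X=(a_1\act c)\ot Q(a_2\ot d)=P((d_1\btr a)\ot c)\ot d_2,$$
and $(\iota\ot m_C)R_{12}$ sends this to $(c_1d_1\btr a)\ot c_2d_2=Q(a\ot cd)$.
This proves (T1).

After the two outer factors are removed, associativity is the equality
$$(m_A\ot\iota)R_{23}(\iota\ot m_C\ot\iota)R_{12}
=(\iota\ot m_C)R_{12}(\iota\ot m_A\ot\iota)R_{34}$$
on $C\ot A\ot C\ot A$. By (T1), the left side is
$(m_A\ot m_C)R_{23}R_{12}R_{34}$. Cancel the bijection $R_{34}$ and then the
last factor. What remains is (T2).

Now let the action be affine. The tensors $(a_1a'_1\act c)\ot a_2\ot a'_2$ span
$C\ot A\ot A$. On these, (T2) becomes
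\begin{equation}\label{hex}
Q(aa'\ot c)=(m_A\ot\iota)R_{23}\big(Q(a\ot(a'_1\act c))\ot a'_2\big).
\end{equation}
By Lemma 1.1, Lemma 2.1 and Proposition 2.3, it is enough to check this for
$$a\ot a'=((y_1\cdot d)\btr x)\ot y_2\qquad(x,y\in A,\ d\in C).$$
By \eqref{right}, the argument of $R_{23}$ is then
$((y_1\cdot(c_1d))\btr x)\ot P(y_2\ot c_2)$. So the right side of \eqref{hex},
multiplied on the right by $1\ot d'$, is
\begin{equation}\label{both}
\big((y_1\cdot(c_1d))\btr x\big)\,y_2\,\langle y_3,c_2\rangle\ot c_3d' .
\end{equation}
By \eqref{prod} and (A2), the left side multiplied by $1\ot d'$ is
$$\Big(\big((y_3\act c_1)(y_2\cdot d)\big)\btr x\Big)\,y_1\ot c_2d' .$$
Applying $\iota\ot\eps$ to \eqref{right} gives
$(a_2\act c)(a_1\cdot d)=(a_1\cdot(c_1d))\langle a_2,c_2\rangle$. Insert this
and exchange $y_1$ and $y_2$ by (A2). We obtain \eqref{both} again.\epf

The next result is the central step. Its proof is a chain of equivalences, so it
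gives necessity and sufficiency at the same time.

\st{3.3 Proposition} Suppose that (T2) holds. Then (T3) holds if and only if the
action is affine.

\pf By Theorem 1.4(1), we have an algebra $D$ in which \eqref{comm} is valid. It
is a unital left module over $A$ and over $C$. As $P$ is bijective, (T3) is
equivalent to
$$\Delta(a_1\act c)\,\Delta^{cop}(a_2)=\Delta^{cop}(c_1\btr a)\,\Delta(c_2).$$
Multiply on the right by $v\ot w\in D\ot D$. The left side becomes
$\Delta(a_1\act c)(a_3v\ot a_2w)$. By Lemma 2.1 and \eqref{comm}, the right side
becomes
$$(c_1\btr a_2)c_2v\ot a_1c_3w=(a_2\act c_1)a_3v\ot a_1c_2w .$$
For fixed $c$ and $w$, define linear maps $F,F':A\to C\ot D$ by
$$F(a)=\Delta(a_1\act c)(1\ot a_2w),\qquad F'(a)=(a_2\act c_1)\ot a_1c_2w .$$
Our condition is $F(a_1)(a_2v\ot1)=F'(a_1)(a_2v\ot1)$. By Lemma 1.1, it means
that $F=F'$ for all $c$ and $w$. By the same lemma, this in turn means that, for
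all $a,c,d,w$,
\begin{equation}\label{FF}
(1\ot(a_1\act d))F(a_2)=(1\ot(a_1\act d))F'(a_2).
\end{equation}

We rewrite the right side. For $y\in C$, the rule \eqref{comm} gives
$(a_1\act y)a_2w=\langle a_2,y_1\rangle a_1y_2w$. Apply this to the first leg of
$\Delta(a)(1\ot a')$ and cancel $a'$. We get the following identity in $A\ot D$:
\begin{equation}\label{aux}
a_3\ot(a_1\act y)a_2w=(a_2\btl y_1)\ot a_1y_2w .
\end{equation}
Using \eqref{aux}, then \eqref{lin}, and then \eqref{aux} again, we find
\begin{align*}
(1\ot(a_1\act d))F'(a_2)&=(a_3\act c_1)\ot(a_1\act d)a_2c_2w\\
&=((a_2\btl d_1)\act c_1)\ot a_1d_2c_2w\\
&=((a_2\btl d_1c_2)\cdot c_1)\ot a_1d_2c_3w\\
&=(a_3\cdot c_1)\ot(a_1\act(dc_2))a_2w .
\end{align*}
Here $c_1\ot d_1\ot d_2c_2w$ and $c_1\ot d_1c_2\ot d_2c_3w$ are finite sums, and
nothing is used about the linear part except its definition.

The elements $a'w'$ with $a'\in A$ and $w'\in D$ span $D$. Also, the product of
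$D$ is non-degenerate and the multiplication $C\ot A\to D$ is injective.
Therefore \eqref{FF} is equivalent to the identity
\begin{equation}\label{E}
(1\ot(a_1\act d))\Delta(a_2\act c)\ot a_3a'
=(a_3\cdot c_1)\ot(a_1\act(dc_2))\ot a_2a'
\end{equation}
in $C\ot C\ot A$. Applying $\eps$ to the last factor shows that \eqref{E}
implies (A1). If (A1) holds, then \eqref{E} reads
$$(a_2\cdot x)\ot(a_1\act y)\ot a_3a'=(a_3\cdot x)\ot(a_1\act y)\ot a_2a'$$
with $x\ot y=c_1\ot dc_2$. These tensors span $C\ot C$. So, by Lemma 1.1, the
last identity is equivalent to (A2).\epf

We arrive at the main result.

\st{3.4 Theorem} Let $A$ and $C$ be regular multiplier Hopf algebras. Let $A$
act on the algebra $C$ and let $R$ be the twist map of the action.
\begin{itemize}
\item[(1)] The action is affine if and only if the product defined by $R$ is
associative and $\od$ is a homomorphism for this product.
\item[(2)] In that case $D=A^{cop}\bowtie C$ is a regular multiplier Hopf
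algebra, which we call the {\it Drinfel'd double} of the action. Its product is
determined by \eqref{comm}, and
$$\od(ac)=\Delta^{cop}(a)\Delta(c),\qquad
\overline{\eps}(ac)=\eps(a)\eps(c),\qquad \overline{S}(ac)=S(c)S^{-1}(a).$$
\item[(3)] For an affine $^*$-action of one multiplier Hopf $^*$-algebra on
another, $D$ is a multiplier Hopf $^*$-algebra with $(ac)^*=c^*a^*$.
\end{itemize}

\pf An affine action satisfies (T1), (T2) and (T3), by Lemma 3.2 and Proposition
3.3. So Theorem 1.4 gives (2) and one half of (1). Conversely, associativity
gives (T2), so that $\od$ is defined. If $\od$ is a homomorphism, we evaluate it
on the product $(a'c)(ac')$ and find
$$\Delta^{cop}(a')\,\od(R(c\ot a))\,\Delta(c')
=\Delta^{cop}(a')\,\Delta(c)\Delta^{cop}(a)\,\Delta(c').$$
Non-degeneracy gives (T3), and the action is affine by Proposition 3.3.

For (3), we first show that
\begin{equation}\label{inv}
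S(a_1)(a_2\act c)=c_2\,S(a\btl c_1)
\end{equation}
in $D$. Call the two sides $f(a)$ and $f'(a)$. For $w\in D$, the rule
\eqref{comm}, Lemma 2.1 and the antipode property give
\begin{align*}
f(a_1)a_2w&=S(a_1)(c_1\btr a_2)c_2w=\eps(c_1\btr a)\,c_2w,\\
f'(a_1)a_2w&=c_2S(a_1\btl c_1)a_2w=\eps(a\btl c_1)\,c_2w .
\end{align*}
Both are equal to $\langle a,c_1\rangle c_2w$, so $f=f'$ by Lemma 1.1.

For a $^*$-action we have
$\langle S(a)^*,c^*\rangle=\overline{\langle a,c\rangle}$. Since
$S(S(a)^*)=a^*$, it follows that $S(S(a)^*\btl c^*)=(c\btr a)^*$. Hence
\eqref{inv}, applied to $S(a)^*$ and $c^*$, becomes
$$a_2^*\,(a_1\act c)^*=c_2^*\,(c_1\btr a)^*=J(Q(a\ot c)).$$
Applying $J$ once more gives $J^2(Q(a\ot c))=(a_1\act c)a_2=Q(a\ot c)$. So
$J^2=\iota$ and Theorem 1.4(3) applies.\epf

Example 2.4(1) gives the double of [Dr-VD], and Example 2.4(2) gives the smash
product.

\topic{Integrals on the double}

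In [De-VD1] and in [De-VD2, Proposition 3.9], the product of two positive
integrals is shown to be positive after multiplication by a complex number
$\langle\delta_A,\delta_B\rangle^{1/2}$. With the help of Theorem 1.3(2), we
obtain positivity for every affine $^*$-action, and without such a factor.

\st{3.5 Proposition} Let the action be affine. If $\varphi$ is a left integral
on $A$ and $\psi$ is a right integral on $C$, then $\psi_D=\varphi\ot\psi$ is a
right integral on $D$. In the situation of Theorem 3.4(3), $\psi_D$ is positive
whenever $\varphi$ and $\psi$ are positive.

\pf Right invariance follows from
$\varphi(a_2)\psi(c_1)\,a'a_1c_2c'=\varphi(a)\psi(c)\,a'c'$. We prove positivity
in three steps.

{\it Step 1.} Apply $\psi\ot\iota$ to (A1) and let $x\in A$ act on the result.
This gives
$$\psi(a_2\act c)\,(xa_1\act d)=\psi(a_2\cdot c_1)\,(xa_1\act(dc_2)).$$
The tensors $xa_1\ot a_2$ span $A\ot A$, so
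$\psi(a\act c)\,d=\psi(a\cdot c_1)\,dc_2$. Applying $\eps$, we get
$\psi(a\act c)=\psi(a\cdot c)$. Hence the functional $c\mapsto\psi(a\cdot c)$ is
right invariant. By uniqueness of integrals,
$$\psi(a\act c)=\psi(a\cdot c)=\nu(a)\psi(c)$$
for a non-zero homomorphism $\nu:A\to\CC$. Put $\gamma(a)=a_1\nu(a_2)$. This map
is bijective by Lemma 1.1. By (A2) we also have $\gamma(a)=\nu(a_1)a_2$, so
$\gamma$ commutes with the left action of $C$.

Define a bijection $\theta$ of $A$ by
$\theta(a)=\delta_C^{-1}\btr\gamma^{-1}(a)$. We have
$(\psi\ot\iota)P(a\ot c)=\psi(c)\gamma(a)$ and
$(\iota\ot\psi)Q(a\ot c)=\psi(c)\,\delta_C^{-1}\btr a$. Therefore
\begin{equation}\label{theta}
(\iota\ot\psi)R(c\ot a)=\psi(c)\theta(a).
\end{equation}
By (T2), $\theta$ is an algebra automorphism. It satisfies
$\Delta\theta=(\iota\ot\theta)\Delta$. Evaluating this on $\delta_A$ and
applying $\iota\ot\eps$, we get $\theta(\delta_A)=k\delta_A$ for a scalar
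$k\ne0$.

{\it Step 2.} By Theorem 1.3, the formulas $(a|a')=\varphi(a^*a'\delta_A)$ and
$(c|d)=\psi(c^*d)$ define inner products on $A$ and $C$, and
$$(a_1|a')\,S(a_2)^*=(a|a'_1)\,a'_2 .$$
As we have a $^*$-action, this identity gives $(c\btr a\,|\,a')=(a\,|\,c^*\btr a')$.
In $A\ot C$ it gives
$$\big(a_1\ot(a_2\act c)\,\big|\,a'\ot d\big)=(a|a'_1)\,\psi((a'_2\act c^*)d).$$
Taking $a'\ot d=a_1\ot(a_2\act c)$, we obtain
$$\|a_1\ot(a_2\act c)\|^2=\psi(c^*c)\,(a|\gamma(a)).$$
So $(a|\gamma(a))>0$ for $a\neq0$, and $[a|a']=(a|\gamma^{-1}(a'))$ is another
inner product on $A$. The left action of $C$ commutes with $\gamma$, so it is a
$^*$-representation for this inner product too. In the corresponding norm on
$A\ot C$,
$$\|Q(a\ot c)\|^2=[a\,|\,(c^*c)_1\btr a]\,\psi((c^*c)_2)
=\psi(c^*c)\,(a|\theta(a)).$$
We conclude that $(a|\theta(a))>0$ for all $a\ne0$.

{\it Step 3.} By Theorem 1.3(2), $A$ is the direct sum of the spaces
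$A^t=\{a\mid a\delta_A=ta\}$ with $t>0$. The forms $(a|a')$ and $\varphi(a^*a')$
are both hermitian. So for $a\in A^s$ and $a'\in A^t$ we have
$s\varphi(a^*a')=(a|a')=t\varphi(a^*a')$, and the spaces $A^t$ are orthogonal
for both forms. As $\theta(A^t)\subseteq A^{t/k}$, Step 2 forces $k=1$. If
$a=\sum_t a^t$ with $a^t\in A^t$, it follows that
$$\varphi(a^*\theta(a))=\textstyle\sum_t t^{-1}(a^t|\theta(a^t))\geq0 .$$
Finally, take $x=\sum_i a^ic^i\in D$. By \eqref{theta},
$$\psi_D(xx^*)=\textstyle\sum_{i,j}
\varphi\big(a^i\theta((a^j)^*)\big)\,\psi\big(c^i(c^j)^*\big).$$
This is the sum of the entries of the Schur product of two positive
semi-definite matrices. Hence it is non-negative.\epf

\section{The Drinfel'd double for \boldmath{$G$}-cograded multiplier Hopf
algebras}

Let $G$ be a group with identity $e$. Let $\langle A,B\rangle$ be a
non-degenerate pairing of regular multiplier Hopf algebras in the sense of
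[Dr-VD]. In particular, $A$ acts on the algebra $B$ by
$a\act b=b_1\langle a,b_2\rangle$. Assume that $B$ is {\it $G$-cograded}. This
means that $B$ is a direct sum of non-zero ideals $B_p$, $p\in G$, with
$$\Delta(B_{pq})(1\ot B_q)=B_p\ot B_q=(B_p\ot1)\Delta(B_{pq}).$$
In the $^*$-case, the ideals are self-adjoint. Let $1_p\in M(B)$ be the central
idempotent that belongs to $B_p$.

We use the following facts from [De-VD2, 2.4, 2.5 and 3.1]. We have
$\Delta(1_p)(1\ot1_q)=1_{pq^{-1}}\ot1_q$ and $S(B_p)=B_{p^{-1}}$, and $\eps$
vanishes on $B_p$ for $p\ne e$. The spaces $A_p=1_p\btr A=A\btl1_p$ make $A$ a
$G$-graded algebra, and $\langle A_p,B_q\rangle=0$ for $p\neq q$. Note that
$\eps$ is non-zero on each $A_p$, because $\eps(b\btr a)=\langle a,b\rangle$.

\topic{Deformation by a family of automorphisms}

\st{4.1 Definition} Let $\pi=(\pi_p)_{p\in G}$ be any family of algebra
automorphisms of $B$ with $\pi_e=\iota$. Let $\Theta$ be the automorphism of
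$B\ot B$ that equals $\pi_q\ot\iota$ on $B\ot B_q$. Put
$\td=\Theta^{-1}\Delta$ and $\tB=(B,\td)$. We call $\pi$ {\it compatible} if,
for all $p,q\in G$,
$$\pi_{pq}=\pi_p\pi_q,\qquad \eps\pi_p=\eps,\qquad
\td\pi_p=(\pi_p\ot\pi_p)\td .$$

For an admissible action, $\td$ is the comultiplication of [De-VD2, Definition
2.8].

\st{4.2 Remark} Suppose that $\pi$ is an action. For fixed $p$, the ideals
$B_r\cap\pi_p(B_q)$ span $B$. Multiply the last condition of Definition 4.1 by
$1\ot y$, where $y\in B_r\cap\pi_p(B_q)$, and apply $\pi_r\ot\iota$. We see that
this condition is equivalent to
\begin{equation}\label{crossed}
\Delta(\pi_p(b))(1\ot y)=\big((\pi_{rpq^{-1}}\ot\pi_p)\Delta(b)\big)(1\ot y)
\end{equation}
for all such $y$ and all $b\in B$. The formula then extends to $b\in M(B)$.

If $\pi$ is admissible, only $r=\rho_p(q)$ occurs, and then
$\pi_{rpq^{-1}}=\pi_p$. Also, $\pi_p$ preserves $\eps$ because it preserves
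$\Delta$. So {\it every admissible action is compatible}.

\st{4.3 Proposition} If $\pi$ is compatible, then $\tB$ is a regular multiplier
Hopf algebra. A left integral on $B$ is also a left integral on $\tB$.

\pf The map $\td$ is a non-degenerate homomorphism. The first and the last
condition of Definition 4.1 give
$$(\iota\ot\Delta)\Theta=\Theta_{12}\Theta_{13}(\iota\ot\Delta),\qquad
(\td\ot\iota)\Theta=\Theta_{13}\Theta_{23}(\td\ot\iota).$$
So $\Theta_{12}\Theta_{13}\Theta_{23}$ carries $(\td\ot\iota)\td$ to
$(\Delta\ot\iota)\Delta$ and $(\iota\ot\td)\td$ to $(\iota\ot\Delta)\Delta$.
Hence $\td$ is coassociative. Its first two canonical maps are those of
$\Delta$, followed by $\Theta^{-1}$, and so they are bijective.

For the other two maps, we need the decomposition
\begin{equation}\label{dec}
B=\textstyle\bigoplus_{q\in G}\pi_q(B_q).
\end{equation}
Take $b=1_e$ in \eqref{crossed}. Then $\Delta(\pi_p(1_e))(1\ot y)=f\ot y$, where
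$f=\pi_{rpq^{-1}}(1_{q^{-1}})$. Multiply on the left by $\Delta(x)$, where
$x\in B$ and $\eps(x)=1$, and apply $m_B(S\ot\iota)$. Since
$\eps(\pi_p(1_e))=1$, we get $y=S(f)y$. Thus $S^{-1}(y)=S^{-1}(y)f$, and so
$$S^{-1}\big(B_r\cap\pi_p(B_q)\big)\subseteq
B_{r^{-1}}\cap\pi_{rpq^{-1}}(B_{q^{-1}})$$
for all $p,q,r$. Two special cases are
$$S^{-1}\big(B_r\cap\pi_q(B_q)\big)\subseteq\pi_r(B_{q^{-1}}),\qquad
S^{-1}\big(B_{r^{-1}}\cap\pi_r(B_{q^{-1}})\big)\subseteq B_r\cap\pi_q(B_q).$$
Fix $r$ and let $q$ vary. By the first inclusion, the spaces
$B_r\cap\pi_q(B_q)$ are independent. By the second, they span
$S^{-1}(B_{r^{-1}})=B_r$. This proves \eqref{dec}.

Put $I_{p,q}=\pi_{q^{-1}}(B_{pq^{-1}})$. Applying $\pi_{p^{-1}}$ to \eqref{dec}
shows that $B=\bigoplus_qI_{p,q}$ for each $p$. Let $b\in B_p$ and
$b'\in I_{p,q}$. We have $\td(b)(1\ot B_r)\subseteq I_{p,r}\ot B_r$, and
$b'I_{p,r}=0$ for $r\ne q$. Therefore
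\begin{equation}\label{T2def}
(b'\ot1)\td(b)=(b'\ot1_q)\td(b)
=(\pi_{q^{-1}}\ot\iota)\big((\pi_q(b')\ot1)\Delta(b)\big).
\end{equation}
So the third canonical map sends $I_{p,q}\ot B_p$ bijectively onto
$I_{p,q}\ot B_q$. As $p$ and $q$ vary, each of these two families has direct sum
$B\ot B$. Hence the third map is a bijection of $B\ot B$. The same argument,
with $b'\ot1$ on the right, applies to the fourth. Finally, if $\varphi$ is a
left integral on $B$, then $\iota\ot\varphi$ sends \eqref{T2def} to
$\varphi(b)b'$.\epf

\topic{The double $D^\pi$}

Suppose that $\tB$ is a regular multiplier Hopf algebra. Since $\pi_e=\iota$, we
have $(\iota\ot\eps)\td=\iota$, so its counit is $\eps$. We apply Sections 2 and
3 to $C=\tB$, with the action $a\act b=b_1\langle a,b_2\rangle$ that comes from
the {\it original} comultiplication. The form and the modules of Lemma 2.1 are
then those of the given pairing. We write $D^\pi=A^{cop}\bowtie\tB$.

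For an admissible action, this is the double of [De-VD2]. Indeed, by Proposition
2.9 of that paper, $Q$ is the map $R_1$ of its Lemma 3.3, and $P$ is the map
$R_2$ followed by the flip. So $R$ is the twist map of [De-VD2, Definition 3.4].
By Remark 4.2, the following result therefore contains [De-VD2, Theorem 3.8].

\st{4.4 Theorem} Let $\langle A,B\rangle$ be a pair of regular multiplier Hopf
algebras, with $B$ $G$-cograded. Let $(\pi_p)_{p\in G}$ be any family of algebra
automorphisms of $B$ with $\pi_e=\iota$. The following are equivalent.
\begin{itemize}
\item[(1)] The family $\pi$ is compatible.
\item[(2)] Both $\tB$ and $D^\pi=A^{cop}\bowtie\tB$ are regular multiplier Hopf
algebras.
\end{itemize}
Suppose that these conditions hold, that $\langle A,B\rangle$ is a $^*$-pairing
and that each $\pi_p$ is a $^*$-automorphism. Then $D^\pi$ is a multiplier Hopf
$^*$-algebra. It has positive integrals if $A$ and $B$ do.

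\pf Under either condition, $\tB$ is a regular multiplier Hopf algebra, by
Proposition 4.3. By Theorem 3.4, we must show that the action of $A$ on $\tB$ is
affine exactly when $\pi$ is compatible.

We claim that the linear part is given by
\begin{equation}\label{linpi}
a\cdot b=\eps(a)\,\pi_q(b)\qquad(a\in A_q).
\end{equation}
Write $a=a\btl x$ with $x\in B_q$. Then
$(1\ot x)\td(b)=\pi_q^{-1}(b_1)\ot xb_2$, where the legs refer to $\Delta$. For
the map defined by \eqref{linpi}, the right side of \eqref{lin} is therefore
$\eps(a\btl xb_2)\,b_1=a\act b$. The claim follows from the uniqueness in
Definition 2.2.

For $a\in A_q$, both $1_r\btr a$ and $a\btl1_r$ equal $a$ if $r=q$ and $0$
otherwise. So both sides of (A2) are $aa'\ot\pi_q(c)$, and (A2) always holds.

Again let $a=a\btl x\in A_q$ with $x\in B_q$. The two sides of (A1) for $\tB$
are obtained by pairing $a$ with the last factor of
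$$\big(1\ot(1\ot x)\Delta(d)\big)\,(\td\ot\iota)\Delta(c)
\quad\mbox{and}\quad
\big(1\ot(1\ot x)\Delta(d)\big)\,\Theta_{13}\big((\iota\ot\Delta)\td(c)\big).$$
Both elements lie in $B\ot B\ot B$. By the non-degeneracy of the pairing and of
the product, (A1) is equivalent to
$(\td\ot\iota)\Delta=\Theta_{13}(\iota\ot\Delta)\td$. Since $\Delta=\Theta\td$
and $\td$ is coassociative, this can be written as
$$(\td\ot\iota)\,\Theta\,\td=\Theta_{13}\Theta_{23}(\td\ot\iota)\,\td .$$
Multiply by $1\ot1\ot B_q$ and use that $\td(B)(1\ot B_q)=B\ot B_q$. We find
that (A1) holds if and only if $\td\pi_q=(\pi_q\ot\pi_q)\td$ for all $q$.

In particular, (1) implies (2). Conversely, let the action be affine. Then each
$\pi_q$ preserves $\td$, and hence also the counit $\eps$. By Proposition 2.3,
$(aa')\cdot b=a\cdot(a'\cdot b)$. Choose $a\in A_p$ and $a'\in A_q$ with
$\eps(a)=\eps(a')=1$. Then \eqref{linpi} gives $\pi_{pq}=\pi_p\pi_q$.

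In the $^*$-case, $\Theta$ is a $^*$-automorphism, so $\tB$ is a multiplier Hopf
$^*$-algebra. A $^*$-pairing satisfies
$\langle S(a)^*,b^*\rangle=\overline{\langle a,b\rangle}$, so we have a
$^*$-action and Theorem 3.4(3) applies. A positive left integral on $B$ is one
on $\tB$, by Proposition 4.3. It gives a positive right integral on $\tB$ by
Theorem 1.3(2), and we finish with Proposition 3.5.\epf

For crossings, the canonical element of the pairing gives a generalized
$R$-matrix on $D^\pi$, see [De-VD-W]. The cocycle identity survives for all
compatible actions. We state it in the finite-dimensional case.

\st{4.5 Proposition} Let $\pi$ be compatible and let $B$ be finite-dimensional.
Then the canonical element $W\in B\ot A\subseteq D^\pi\ot D^\pi$ is a Drinfel'd
twist for $D^\pi$, and $W\od(b)W^{-1}=\Delta^{cop}(b)$ for all $b\in B$.

\pf Recall that $W$ is invertible and counital, with
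$(\Delta^{cop}\ot\iota)W=W_{23}W_{13}$ and
$(\iota\ot\Delta^{cop})W=W_{13}W_{12}$. Pairing the first factor with $a\in A$
shows that $\Delta^{cop}(b)W=W\td(b)$ is a restatement of \eqref{comm}. Hence
$$W_{12}\,(\od\ot\iota)(W)=(\Delta^{cop}\ot\iota)(W)\,W_{12}
=W_{23}W_{13}W_{12}=W_{23}\,(\iota\ot\od)(W),$$
which is the cocycle identity.\epf

\topic{Examples that are not admissible}

\st{4.6 Example} Let $A=\CC G$ and $B=K(G)$. A family $\pi$ is given by
permutations $\rho_q$ of $G$, through $\pi_q(f)=f\circ\rho_q^{-1}$. Then $\td$
is dual to the operation $p*q=\rho_q(p)q$. By Theorems 3.4 and 4.4 and Example
2.4(3), compatible families correspond bijectively to the group laws $*$ on $G$,
with identity $e$, that satisfy
$$(p*q)r=(pr)*\overline{r}*(qr).$$
Here $\overline r$ is the inverse for $*$. These are the (right) skew braces of
[G-V] with multiplicative group $G$. When $(G,*)$ is finite and abelian, the
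twist of Proposition 4.5 is, up to conventions, that of Etingof and Gelaki
[E-G].

A compatible $\pi$ preserves $\Delta$ if and only if $(pq)*r=(p*r)r^{-1}(q*r)$.
In that case, \eqref{crossed} also gives the third admissibility condition. So
the admissible actions correspond exactly to the {\it bi-skew} braces of Childs
[Ch]; see also [Ca].

For a concrete case, let $\ell$ be an odd prime, let $n\ge3$ and put
$Z=\mathbb Z/\ell^n\mathbb Z$. For $t\in Z$ write $\hat t=1+\ell t$. Let $G$ be
the set $Z$ with the product
$$s\circ t=s\hat t+t .$$
It is isomorphic to the group of units congruent to $1$ modulo $\ell$ in
$\mathbb Z/\ell^{n+1}\mathbb Z$, and so it is cyclic. Taking addition for $*$,
we get a well-known brace, with $\rho_t(s)=s\hat t^{-1}$.

\st{4.7 Proposition} For this last brace, the Hopf algebra $D^\pi$ is not
isomorphic to the double of an admissible action, for any choice of the pair,
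the group and the action.

\pf If $h\in A$ and $c\in C$ are group-like elements in the double of an affine
action of Hopf algebras, then $\langle h,c\rangle\neq0$. So \eqref{lin} and
\eqref{comm} give
\begin{equation}\label{conj}
hch^{-1}=h\cdot c .
\end{equation}
Hence $D^\pi=\CC\Gamma$, where $\Gamma=\widehat Z\rtimes G$ and $t$ acts on the
character group $\widehat Z$ by $\chi\mapsto\chi^{\hat t}$. The commutator
subgroup of $\Gamma$ has order $\ell^{n-1}$. We have
$$(\chi t)^\ell=\chi^{1+\hat t+\dots+\hat t^{\ell-1}}\,t^\ell,$$
and the exponent of $\chi$ is congruent to $\ell$ modulo $\ell^2$. So the
equation $x^\ell=1$ has exactly $\ell^2$ solutions in $\Gamma$.

Suppose that $\CC\Gamma=(A')^{cop}\bowtie\widetilde{B'}$ for an admissible
action $\pi'$, with associated action $\rho'$. The two factors are Hopf
subalgebras of the same dimension. So $A'=\CC H$ and $\widetilde{B'}=\CC L$,
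where $H$ and $L$ are subgroups of order $\ell^n$ with $H\cap L=1$. A non-cyclic
$\ell$-group of odd order contains $(\mathbb Z/\ell\mathbb Z)^2$. So if one of
$H$ and $L$ were not cyclic, it would contain all elements of order $\ell$ and
meet the other one. Hence both are cyclic.

Through the pairing, $H$ is the set of characters of the algebra $B'$. So each
$h\in H$ lies in a single component $A'_q$. By \eqref{linpi} and \eqref{conj},
conjugation by $h$ restricts to $\pi'_q$ on $B'$. In particular $L$ is normal. A
generator of $H$ acts on $L$ by $x\mapsto x^k$, and the commutator subgroup is
$L^{k-1}$. So $k-1$ is divisible by $\ell$ but not by $\ell^2$, and $k$ has
order $\ell^{n-1}$ modulo $\ell^n$. Consequently the centralizer $H_0$ of $L$ in
$H$ has order $\ell$, and $H$ has an orbit of length $\ell^{n-1}$ on the
characters of $B'=\CC L$.

On the other hand, take $h\in H\cap A'_q$ and a character $x\in H\cap A'_r$. The
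character $x'=x\circ(\pi'_q)^{-1}$ lies in $H\cap A'_{\rho'_q(r)}$. By
admissibility, conjugation by $x'$ acts on $B'$ as
$\pi'_q\pi'_r(\pi'_q)^{-1}$. This is conjugation by $hxh^{-1}=x$. So
$x'\in xH_0$, and every orbit has at most $\ell$ elements. This contradicts
$n\geq3$.\epf

We end with an example in which $B$ is neither commutative nor cocommutative.

\st{4.8 Example} Keep $Z$ and $G$ as above and let $\omega$ be a primitive
$\ell^n$-th root of unity. For $t\in G$, let $B_t$ be the $^*$-algebra generated
by unitaries $u_t,v_t$ of order $\ell^n$ with $u_tv_t=\omega^tv_tu_t$. Define
$^*$-homomorphisms $B_{s\circ t}\to B_s\ot B_t$ by
$$u_{s\circ t}\mapsto u_s^{\hat t}\ot u_t,\qquad
v_{s\circ t}\mapsto v_s\ot v_t .$$
They are coassociative because $\widehat{s\circ t}=\hat s\hat t$. The canonical
maps permute the tensor products of monomials $u_t^iv_t^j$, up to non-zero
scalars. So $B=\bigoplus_tB_t$ is a $G$-cograded Hopf $^*$-algebra. The sum of
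the canonical traces is a positive integral. Let $A$ be the dual of $B$, and put
$$\pi_t(u_s)=u_{s\hat t^{-1}}^{\hat t},\qquad \pi_t(v_s)=v_{s\hat t^{-1}} .$$
This is an action of $G$ by $^*$-automorphisms, and
$\td(u_r)(1\ot1_t)=u_{r-t}\ot u_t$, with the same formula for $v$. So the
elements $u=\sum u_t$, $v=\sum v_t$ and $z=\sum\omega^t1_t$ are group-like for
$\td$, and $\tB$ is the group algebra of the Heisenberg group over $Z$. The map
$\pi_t$ is the group automorphism
$(u,v,z)\mapsto(u^{\hat t},v,z^{\hat t})$. Hence $\pi$ is compatible. It is not
admissible, since $\pi_{s\hat t^{-1}}=\pi_s$ would require $\ell^2st=0$ in $Z$.

By Theorem 4.4, $D^\pi$ is a Hopf $^*$-algebra of dimension $\ell^{6n}$ with a
positive integral. For $a\in A_t$ and $c$ in the Heisenberg group, \eqref{comm}
becomes
$$ac=\pi_t(c)\,(c^{-1}\btr a\btl c).$$
In particular $az=z^{\hat t}a$, and $v^{-1}av\neq a$ for some $a$ because $v$ is
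not central. So both actions of this matched pair are non-trivial, and the
factorization is not a smash product. Nor does it come from a skew pairing as in
[Do-T], for then $ac$ would lie in $cA$ for every group-like $c$.

\end{document}
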